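\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathsf q}
\newcommand{\ep}{\varepsilon}
\newcommand{\ceff}{c_{\rm eff}}

\title{Reconstruction of logarithmic vertex operator algebras from their module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the logarithmic Kazhdan--Lusztig correspondence. Let $V$ be a simple, self-contragredient, $C_2$-cofinite vertex operator algebra of CFT type. Suppose that its braided module category is the small quantum group category attached to a Feigin--Tipunin algebra $\W_p(\mathfrak g)$, where $\mathfrak g$ is any simple Lie algebra and $p\ge3$, or $\mathfrak g=\mathfrak{sl}_2$ and $p\ge2$. We show that $V$ contains $\W_p(\mathfrak g)$ and determine how $V$ is built from it. In particular, the category and the central charge characterize the triplet algebra. For $m\ne3$ we recover the even part of the $N=1$ triplet superalgebra $\SW(m)$ in the same way. No free field realization is assumed: the free fields, the background charge and the screening currents are constructed from the category.
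\end{abstract}

\section{Introduction}
The basic examples of logarithmic conformal field theory are kernels of screening operators acting on free fields, and their module categories are governed by quantum groups at roots of unity. For the triplet algebra $\W_p$ the braided equivalence with a quantum group category is a theorem \cite{CLR,GN}. For the Feigin--Tipunin algebras $\W_p(\mathfrak g)$ \cite{FT} it is the logarithmic Kazhdan--Lusztig conjecture; see \cite{Le,ST}.

The $N=1$ triplet superalgebra $\SW(m)$ of Adamovi\'c and Milas \cite{AM} fits the same pattern. Nakano \cite{Na} determined its projective modules and fusion rules and proved rigidity. He also identified its abelian module category with that of a small quantum group of $\mathfrak{sl}_2$ at a root of unity of order $2m+1$.

These results start from an algebra and compute a category. We ask how much of the algebra the category remembers. For rational theories it may remember very little, since all holomorphic vertex operator algebras have the same category. We show that the quantum group categories remember the logarithmic algebra itself.

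Let $V$ be a simple, self-contragredient, $C_2$-cofinite vertex operator algebra of CFT type, with arbitrary central charge $c$. Our main results are as follows.
\begin{itemize}
\item Suppose that $V$-mod is the Yetter--Drinfeld category of a diagonal Nichols algebra, as in Subsection \ref{cat}. Then $V$ is a joint kernel of screening operators on a strongly rational algebra with shifted conformal vector (Theorem \ref{general}).
\item Suppose that $V$-mod is the quantum group category attached to $\W_p(\mathfrak g)$. Then $V$ is $\W_p(\mathfrak g)$ coupled to a rational theory through a finite abelian group, the coweight lattice modulo the coroot lattice. Moreover $c\ge c(\W_p(\mathfrak g))$, with equality only for $V\simeq\W_p(\mathfrak g)$ (Theorem \ref{FT}).
\item Suppose that $V$-mod is the quantum group category attached to $\SW(m)$, with $m\ne3$. Then the fixed points of an automorphism of $V$ of order at most two form the even part of $\SW(m)\otimes K$, for some superalgebra $K$ (Theorem \ref{SW}). Thus the supersymmetry is forced by the category.
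\end{itemize}
These are uniqueness theorems. We neither assume nor prove that $\W_p(\mathfrak g)$ in higher rank, or $\SW(m)$, has the expected braided category. The cases $p=2$ in higher rank and $m=3$ remain open. For $m=3$ the proof produces an explicit candidate for an exception (Remark \ref{seven}).

The closest earlier works are \cite{CLR,Le}. They regard a given free field algebra as a commutative algebra in $V$-mod and deduce the category from it, and we use the same commutative algebra in the opposite direction. The filtration in Subsection \ref{shift} and the idea of splitting it by a modified conformal vector are due to Dong, Gao, Ren and Zhu \cite{DGRZ}. We adapt their argument to algebras with negative weights. Shifted conformal vectors were studied in \cite{DM2}, and an obstruction related to Proposition \ref{pos} appears in \cite{Ob}. Our main new tool is Proposition \ref{est}. It gives the charge conservation law of a Dotsenko--Fateev integral without constructing the integral or regularizing its cycle.

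Section 2 fixes notation and collects the properties of the quantum group category. Section 3 constructs a rational extension $U$ of $V$ and a second conformal vector on it. Section 4 constructs the screening currents and estimates correlation functions. Section 5 identifies the screening currents and proves the reconstruction theorems.

\section{Basic definitions and notation}
\subsection{Vertex operator algebras}
We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$ and $\partial=L_{-1}$. A vertex operator algebra is \emph{strongly finite} if it is simple, self-contragredient, $C_2$-cofinite and of CFT type. It is \emph{strongly rational} if it is also rational. Its effective central charge is $\ceff=c-24w_{\min}$, where $w_{\min}$ is the least conformal weight of a simple module.

For strongly finite $V$, the grading-restricted generalized modules form a braided tensor category $V$-mod \cite{Hu,HLZ}. It is a modular category, not necessarily semisimple \cite[Theorem 4.5]{Mc}. A morphism $f:M_1\boxtimes\dots\boxtimes M_l\to M$ has \emph{correlation functions}
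\[
\langle u',f(u_1,z_1;\dots;u_l,z_l)\rangle\qquad(u_j\in M_j,\ u'\in M').
\]
They are multivalued holomorphic functions of distinct points $z_j$. Associativity and braiding act on them by analytic continuation. Composition is given, on a non-empty open set, by summing over intermediate states. We call the $M_j$ the \emph{legs} of $f$.

We use Li's spectral flow $M\mapsto M^{(x)}$ \cite{Li2}. Here $x$ is a primary Heisenberg vector such that $x_{(0)}$ is semisimple with rational eigenvalues. The module $M^{(x)}$ is twisted by $e^{2\pi ix_{(0)}}$, and when it is untwisted it equals $V^{(x)}\boxtimes M$. A vector of charge $\lambda$ and weight $\Delta$ acquires
\begin{equation}\label{flow}
\text{charge }\lambda+x,\qquad\text{weight }\Delta+(\lambda,x)+x^2/2 .
\end{equation}
A vector killed by $\partial$ is the image of the vacuum under a module map \cite{Li1}.

\subsection{Free field realizations}\label{free}
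Let $\mathfrak g$ be a simple Lie algebra of rank $r$ and let $p\ge2$. Scale its simple roots $\beta_1,\dots,\beta_r$ so that long roots have square length $2/p$. Then $p_\alpha=2/\alpha^2$ is an integer for every root $\alpha$. Put $p_i=p_{\beta_i}$ and
\[
N=\bigoplus_i\Z\beta_i,\qquad \Lambda=\bigoplus_i\Z p_i\beta_i,\qquad Q=-\frac12\sum_{\alpha>0}(p_\alpha-1)\alpha .
\]
The lattice $\Lambda$ is the coroot lattice, and it is even. The usual formulas for the sums of positive roots and coroots give
\begin{equation}\label{bQ}
(\beta_i,Q)=1/p_i-1 .
\end{equation}
Add $\partial Q$ to the standard conformal vector of the lattice algebra $V_\Lambda$. Then $e^\lambda$ has weight $\lambda^2/2-(\lambda,Q)$, so each $e^{\beta_i}$ has weight one. For $\lambda\in N^*/\Lambda$ let
\[
\W_\lambda=\bigcap_i\ker\bigl(e^{\beta_i}_{(0)}:V_{\Lambda+\lambda}\to V_{\Lambda+\lambda+\beta_i}\bigr).
\]
The Feigin--Tipunin algebra is $\W_p(\mathfrak g)=\W_0$, of central charge $r-12Q^2$. For $\mathfrak g=\mathfrak{sl}_2$ it is the triplet algebra.

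Let $\ell=2m+1$ with $m\ge1$, let $y^2=1/\ell$, and let $F$ be the algebra of one free fermion $\psi$. The superalgebra $\SW(m)$ is the kernel of $(e^y\psi)_{(0)}$ on $V_{\Z\ell y}\otimes F$, with conformal vector shifted by $-m\partial y$ \cite{AM,Na}.

\subsection{The quantum group category}\label{cat}
Let $\Gamma$ be a finite abelian group with a non-degenerate quadratic form $\q:\Gamma\to\C^\times$. We may write $\Gamma=\Lambda^*/\Lambda$ and $\q(\gamma)=e^{\pi i\gamma^2}$ for some even lattice $\Lambda$. Let $\beta_1,\dots,\beta_r\in\Gamma$ be distinct. Assume that the Nichols algebra $B$ of $\bigoplus_i\C_{\beta_i}$ in the pointed braided category ${\rm Vec}_\Gamma^\q$ is finite dimensional. Let
\[
\cC=\cC(\Gamma,\q,\beta_1,\dots,\beta_r)
\]
be the category of Yetter--Drinfeld modules over $B$ in ${\rm Vec}_\Gamma^\q$. For the data of $\W_p(\mathfrak g)$ it is the module category of the quasi-Hopf small quantum group \cite{GLO,CLR}.

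\emph{From now on $V$ is strongly finite, with conformal vector $\omega$, and we fix a braided equivalence $V\text{-mod}\simeq\cC$.}

Write $\q(\beta_i)=e^{2\pi i\Delta_i}$ with $0<\Delta_i<1$, and let $p_i$ be the order of this root of unity. Let $n=(n_1,\dots,n_r)$ be the multidegree of the top component of $B$, and put $\rho=-\sum n_i\beta_i\in\Gamma$.

The objects we use come from $\Lambda^*$-graded spaces with operators $E_i,F_i$ of degrees $\beta_i,-\beta_i$. Each family satisfies the Nichols relations. The braided commutator of $E_i$ and $F_j$ is $\delta_{ij}(1-K_i)$, where $K_i$ acts by monodromy with $\beta_i$. A vector is \emph{singular} if it is killed by all $E_i$.

Let $M_\gamma$ be the Verma module freely generated over the $F_i$ by a singular vector $v_\gamma$ of degree $-\gamma$. Put $A_\gamma=M_\gamma^*$ and $A=A_0$. Morphisms
\begin{equation}\label{mor}
f:A_{\gamma_1}\boxtimes\dots\boxtimes A_{\gamma_l}\to A_\gamma
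\end{equation}
correspond to singular vectors of degree $-\gamma$ modulo $\Lambda$ in the tensor product of the $M_{\gamma_j}$. Counting the $F_i$ grades these morphisms by $\Z_{\ge0}^r$. We call this degree the \emph{depth}, and denote the standard basis of $\Z^r$ by $e_i$. Depth is additive under composition and is preserved by braiding. The vectors $v_\gamma\otimes v_{\gamma'}$ define multiplications $\mu:A_\gamma\boxtimes A_{\gamma'}\to A_{\gamma+\gamma'}$, whose iterates span the morphisms of depth zero.

\begin{lemma}\label{qg}
\begin{enumerate}
\item $A$ is a commutative algebra with socle $\one$. Its category of local modules is ${\rm Vec}_\Gamma^\q$, with simple objects $A_\gamma$.
\item There are morphisms $\varphi_i:A\to A_{\beta_i}$ of depth $e_i$ with joint kernel $\one$. Every morphism $A\to A_\gamma$ satisfying the Leibniz rule is zero or a multiple of some $\varphi_i$.
\item There are non-zero morphisms $\pi_i:A_{(1-p_i)\beta_i}\to A$ of depth $(p_i-1)e_i$.
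\item ${\rm Hom}(A_\gamma,\one)$ is zero for $\gamma\ne\rho$. For $\gamma=\rho$ it is spanned by a morphism $\pi:A_\rho\to\one\subset A$ of depth $n$.
\item For each $j$ there is a class in ${\rm Ext}^1(\one,A/\one)$ whose pushforward by $\varphi_i$ is non-zero exactly for $i=j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The algebra axioms and the locality of $A_\gamma$ are checked on the vectors $v_\gamma$. The Nichols algebra is local, so $M_0$ has simple top $\one$. Coinduction from modules over the $E_i$ is exact and faithful, so it identifies that module category with $\cC_A$ \cite[Section 6]{BN}. By \cite{SY}, the local modules form a finite tensor category of Frobenius--Perron dimension ${\rm FPdim}(\cC)/{\rm FPdim}(A)^2=|\Gamma|$. Hence the $A_\gamma$ exhaust it.

(2), (3) The vector $E_iF_i^av_\gamma$ contains the factor $1-\q(\beta_i)^{a-1}e^{2\pi i(\beta_i,\gamma)}$. Thus $F_iv_0$ and $F_i^{p_i-1}v_{(1-p_i)\beta_i}$ are singular, and they define $\varphi_i$ and $\pi_i$. The $F_iv_0$ generate the radical of $M_0$. The Leibniz rule says that the corresponding singular vector is primitive, and primitive elements of a Nichols algebra have degree one.

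(4) Every non-zero submodule of $M_\gamma$ contains the line of multidegree $n$, which is the joint kernel of the $F_i$. So the socle is simple, with lowest degree $\rho-\gamma$. A simple module is determined by its lowest degree, so the socle is $\one$ exactly for $\gamma=\rho$.

(5) Form the Verma module $M$ over $\C[t]/(t^2)$ in which $K_i$ acts on the generator $v$ by $1-\delta_{ij}t$. Take the inverse image in $M$ of ${\rm rad}\,M_0$ and divide it by $t\,{\rm rad}\,M_0$. The result $R$ is killed by $t$, so it lies in $\cC$. It is an extension of ${\rm rad}\,M_0=(A/\one)^*$ by the trivial module $\C tv$, and $E_iF_iv=\delta_{ij}tv$ in $R$. Therefore $M_{\beta_i}\to{\rm rad}\,M_0$ lifts to $R$ exactly for $i\ne j$. Now dualize.
\end{proof}

For $f$ as in (\ref{mor}), put
\[
\delta f=f\circ(\mu\boxtimes1)-\mu\circ(1\boxtimes f):\ A\boxtimes A_{\gamma_1}\boxtimes\dots\boxtimes A_{\gamma_l}\to A_\gamma .
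\]
This measures the failure of $f$ to be $A$-linear in its first leg.

\begin{lemma}\label{factor}
There is $\eta\in\Gamma$ with the following property. Let $f$ have depth $d$. Precompose $\delta f$ with $\mu:A_{\gamma_1-\eta}\boxtimes A_\eta\to A_{\gamma_1}$. The result has the form $\sum_ig_i\circ(\varphi_i\boxtimes1)$, where $g_i$ has depth $d-e_i$, and $g_i=0$ if $d_i=0$.
\end{lemma}
\begin{proof}
The modular category $\cC$ has a simple projective object \cite{GR}. It is a quotient of an indecomposable Verma module, hence equal to it. So some $A_\eta$ is projective.

Let $P$ be the product of all legs of the composite except the initial $A$. The composite vanishes on $\one\boxtimes P$, so it is defined on $(A/\one)\boxtimes P$. This object is projective, hence injective. Its embedding in $\bigoplus_iA_{\beta_i}\boxtimes P$ therefore splits, and the composite extends to a morphism $(g_i)_i$. Finally take the component of depth $d$.
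\end{proof}

\section{The rational extension}
\subsection{Construction of the extension}
\begin{proposition}
The algebra $A$ is a simple, $\Z$-graded, $C_2$-cofinite vertex operator algebra $U\supset V$. Every weak $U$-module is a direct sum of the simple modules $U_\gamma=A_\gamma$. The maps $\mu$ make $\mathcal U=\bigoplus_\gamma U_\gamma$ an abelian intertwining algebra.
\end{proposition}
\begin{proof}
The twist $e^{2\pi iL_0}$ is an automorphism of the commutative algebra $A$. It is unipotent because it is the identity on the simple socle. Its logarithm is a derivation $A\to A$, which vanishes by Lemma \ref{qg}(2), since $\beta_i\ne0$ in $\Gamma$. So $A$ is a vertex operator algebra, and its vertex tensor category is that of local $A$-modules \cite{HKL,CKM}. It is simple because every non-zero ideal contains the socle $V$.

By \cite{ABD}, $U$ is already $C_2$-cofinite over $V$, and cyclic weak $V$-modules have finite length. A cyclic weak $U$-module is the image of an intertwining operator between two finite length $V$-modules, so it has finite length as well \cite{CMY}. The remaining claims follow from Lemma \ref{qg}(1).
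\end{proof}

The algebra $U$ may have negative weights, and its weight zero space need not be $\C\one$. We write $U_{(j)}$ for its $L_0$-eigenspaces.

\subsection{A second conformal vector}\label{shift}
The finite dimensional Poisson algebra $U/C_2(U)$ is non-zero, because it surjects onto the associated graded of Zhu's algebra. Choose a character of it and regard it as a functional $\ep$ on $U$. Elements of non-zero weight are nilpotent, and every derivation takes values in the nilradical. Hence $\ep$ is supported in weight zero, and
\begin{equation}\label{eps}
\ep(a_{(-1)}b)=\ep(a)\ep(b),\qquad \ep(a_{(j)}b)=0\quad(j\le-2\text{ or }j=0).
\end{equation}
Following \cite{DGRZ}, for $k\ge1$ put
\[
\mathcal E_k=\{a\in U\mid\ep(a_{(j)}U)=0\text{ for all }j\le k-2\}.
\]
Then $\mathcal E_1=\mathcal E_2=\ker\ep$ and $\partial\mathcal E_k\subset\mathcal E_{k+1}$. A \emph{word} is an operator $w=a^1_{(j_1)}\cdots a^l_{(j_l)}$ with $l\ge0$, $a^i\in\mathcal E_{k_i}$ and $k_i\ge2$. Its degree is $\deg w=\sum(k_i/2-j_i-1)$. For $s\in\frac12\Z$ put
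\[
\mathcal F^s=\{u\in U\mid\ep(wu)=0\text{ for all words with }\deg w>-s\}.
\]

\begin{lemma}\label{filt}
We have $\mathcal F^0=U$, $\mathcal F^{1/2}=\mathcal F^1=\ker\ep$, $\mathcal E_k\subset\mathcal F^{k/2}$ and $w\mathcal F^s\subset\mathcal F^{s+\deg w}$. The filtration is finite on each $U_{(j)}$.
\end{lemma}
\begin{proof}
We first show $\one\in\mathcal F^0$, as in \cite[Lemma 3.2]{DGRZ}. For large $J$, the expression
\[
\prod_{i<j}(z_i-z_j)^J\,\ep\bigl(Y(a^1,z_1)\cdots Y(a^l,z_l)\one\bigr)
\]
is a translation invariant polynomial of degree at most $d_i=J(l-1)-k_i$ in $z_i$. Polynomials with these bounds form a finite dimensional $\mathfrak{sl}_2$-module with lowering operator $\sum\partial_{z_i}$. A lowest weight vector in it has degree at most $\frac12\sum d_i$. This says that $\ep(w\one)=0$ when $\deg w>0$.

The stated equalities and inclusions follow. The intersection of all $\mathcal F^s$ is an ideal contained in $\ker\ep$, so it is zero.
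\end{proof}

\begin{lemma}\label{rad}
If $a\in U_{(1)}$ and $\ep(a_{(1)}U_{(1)})=0$, then $\ep(L_1a)=0$.
\end{lemma}
\begin{proof}
We have $a\in\mathcal E_3$, so its zero mode $a_{(0)}$ strictly raises the filtration. So does the zero mode of any vector in $\ker\ep$ of weight at most zero.

The vector of weight one for Zhu's grading $L[0]$ with leading term $a$ is $\hat a=a+\frac12L_1a+(\text{negative weights})$. Thus the torus one-point functions of the module $U$ satisfy
\[
Z_U(\hat a,\tau)=\tfrac12\ep(L_1a)Z_U(\one,\tau).
\]
Replace $\tau$ by $-1/\tau$ and use modular invariance for rational $C_2$-cofinite algebras \cite{DLM}. The left side becomes $\tau$ times a series in rational powers of $e^{2\pi i\tau}$. On the right, $Z_U(\one,-1/\tau)$ is a non-zero series of this kind with no factor $\tau$. Hence $\ep(L_1a)=0$.
\end{proof}

\begin{proposition}\label{second}
The vertex algebra $U$ has a conformal vector $\tilde\omega$ and a vector $h\in U_{(1)}$ with the following properties, where $D=\tilde\omega_{(1)}$.
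\begin{enumerate}
\item The eigenspaces $U^{[s]}$ of $D$ give $U=\bigoplus_{s\in\frac12\Z_{\ge0}}U^{[s]}$, with $U^{[0]}=\C\one$, $U^{[1/2]}=0$ and $h\in U^{[1]}$. The functional $\ep$ is M\"obius invariant for $\tilde\omega$.
\item On every $U_\gamma$ we have $\tilde\omega_{(0)}=\partial$ and $L_0=D-h_{(0)}$. The operator $D$ is semisimple, with eigenvalues bounded below in real part.
\item The conformal vector $\omega^0=\tilde\omega+\partial h$ has central charge $c$. The difference $\omega-\omega^0$ is a sum of $h_{(0)}$-eigenvectors with positive eigenvalues.
\item For $x\in U_{(1)}\cap U^{[1]}$ we have $\ep(L_1x)=-2(h,x)$, where $(h,x)\one=h_{(1)}x$.
\end{enumerate}
\end{proposition}
\begin{proof}
The form $\ep(a_{(1)}b)$ on $U_{(1)}$ is symmetric. By Lemma \ref{rad} there is $h'\in U_{(1)}$ with $\ep(L_1a)=-2\ep(h'_{(1)}a)$ for all $a$. Put
\[
e=\omega-\partial h',\qquad D=e_{(1)}=L_0+h'_{(0)},\qquad D^+=e_{(2)} .
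\]
Then $e_{(0)}=\partial$ and $\ep\circ D=\ep\circ D^+=0$. The commutator formula gives
\[
[D,a_{(j)}]=((D-j-1)a)_{(j)},\qquad
[D^+,a_{(j)}]=((2D-j-2)a)_{(j+1)}+(D^+a)_{(j)} .
\]
Let $a\in\mathcal E_k$ with $k\ge2$, and compose these identities with $\ep$ for $j\le k-2$. We obtain
\[
Da\in\mathcal E_k,\qquad D^+a\in\mathcal E_{k-1},\qquad (2D-k)a-\frac{\partial D^+a}{k-1}\in\mathcal E_{k+1}.
\]
Hence $[D,w]-(\deg w)w$ is a sum of words of degree greater than $\deg w$. For $u\in\mathcal F^s$ and $\deg w\ge-s$ it follows that
\[
\ep(wDu)=-\ep([D,w]u)=s\,\ep(wu).
\]
So $D$ acts by $s$ on $\mathcal F^s/\mathcal F^{s+1/2}$. By Lemma \ref{filt} it is semisimple and splits the filtration.

Thus $h'_{(0)}$ is a semisimple derivation. Let $h,\omega^0,\tilde\omega$ be the components of $h',\omega,e$ of eigenvalue zero. Then $h_{(0)}=h'_{(0)}$, $\tilde\omega_{(0)}=\partial$ and $\tilde\omega_{(1)}=D$ on $U$. Since $U^{[0]}=\C\one$, skew-symmetry shows that $\tilde\omega\in U^{[2]}$ is a Virasoro vector. Taking components of eigenvalue zero in $\ep\circ D^+=0$ proves (1) and (4). Also $e\in\mathcal E_4$, so $\omega\in\mathcal F^2$. This proves (3), because $c=2\ep(\omega_{(3)}\omega)$.

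Let $x$ be a component of $\omega-\omega^0$. The modes $x_{(0)}$ and $x_{(1)}$ vanish on $U$, so on any module they commute with all modes. They have non-zero charge under $h_{(0)}$, so they vanish on every module. The nilpotent parts of $L_0$ and $h_{(0)}$ on $U_\gamma$ commute with $U$, and therefore vanish.

Finally, $U_\gamma$ is $C_1$-cofinite over $V$. It is thus generated from a finite dimensional space by modes $a_{(-1)}$ with $a\in\ker\ep$, and these raise $D$. This proves (2).
\end{proof}

From now on \emph{weight} means the eigenvalue $\Delta$ of $D$, and spectral flow refers to $\tilde\omega$.

Let $\sigma=e^{2\pi ih_{(0)}}$, an automorphism of $(U,\omega^0)$ of order at most two. Flow by $h$ identifies untwisted modules with $\sigma$-twisted modules, so $U$ is $\sigma$-rational. On $U_\gamma^{(h)}$ the operator $L_0$ becomes $D-h^2/2$. By the rationality of conformal weights \cite{DLM}, $h^2$ and all eigenvalues of $D$ and $h_{(0)}$ are rational.

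\subsection{Positivity}
We treat two situations together.
\begin{enumerate}
\item[(a)] $h_{(0)}\ne0$ on $U$, and $\h=\C h$.
\item[(b)] $(U,\tilde\omega)$ is strongly rational, and $\h$ is a Cartan subalgebra of $U^{[1]}$ containing $h$.
\end{enumerate}
In both, $\h$ acts semisimply on $\mathcal U$ with charges in a positive definite rational form. Flows by a lattice of full rank permute the $U_\gamma$. For (b) see \cite{DM1,Ma}. In (a), flows by $2\Z h$ permute the $U_\gamma$, and weights are bounded below, so (\ref{flow}) gives $h^2>0$.

For a vector of weight $\Delta$ and charge $\lambda$ put $\varpi=\Delta-\lambda^2/2$. This number is invariant under flow, so it attains a minimum on $\mathcal U$. Call the vector \emph{pure} if $\varpi=0$.

\begin{lemma}\label{pure}
\begin{enumerate}
\item We always have $\varpi\ge0$.
\item If $U_\gamma$ contains a pure vector of charge $\lambda$, then $\lambda_{(0)}$ has integer eigenvalues on $U$ and $U_\gamma\simeq U^{(\lambda)}$. The vector is a multiple of the flowed vacuum, which we denote by $e^\lambda$.
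\item In situation (b), $0<\varpi<\frac12$ does not occur. If a vector of $U_\gamma$ of charge $\lambda$ has $\varpi=\frac12$, then $U_{2\gamma}$ contains $e^{2\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the space of Heisenberg highest weight vectors of $\mathcal U$. After the Heisenberg factors are removed from the fields, it is a generalized vertex algebra graded by $\varpi$ \cite{DL}. Denote its translation operator by $\partial'$. Its charge zero part has non-negative integer weights, and its weight zero space there is $\C\one$.

Let $u\in U_\gamma$ have least weight among the vectors of charge $\lambda$ in $U_\gamma$. Choose $u'\in U_{-\gamma}$ of least weight with $\ep(Y(u,z)u')\ne0$. By M\"obius invariance it has the same weight as $u$. In each application below, $\varpi$ is minimal or lies in $[0,\frac12]$, so $u'$ is also of least weight for its charge.

Place $u',u,u,u'$ at $\infty,z,1,0$. The four-point function is
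\[
G(z)=z^{-2\varpi}(1-z)^{\varpi'-2\varpi}P(z).
\]
Here $P$ is a polynomial with $P(0)P(1)\ne0$, and $\varpi'$ is the value of $\varpi$ on some vector of charge $2\lambda$ in $U_{2\gamma}$. The vacuum channel at infinity makes $G$ tend to a non-zero constant. Hence
\begin{equation}\label{deg}
\varpi'+\deg P=4\varpi .
\end{equation}

(1) If the minimum of $\varpi$ were negative, (\ref{deg}) would give a smaller value.

(2) If $\varpi=0$, then $\varpi'=0$. All operator products of $u$ and $u'$ are regular, $u$ commutes with itself, and $u'$ is inverse to $u$ up to a scalar. Choose $J\ge1$ with $U_{J\gamma}\simeq U^{(J\lambda)}$. Flow by $-J\lambda$ takes $u^J$ to $U^{[0]}=\C\one$. So $0=\partial'(u^J)=Ju^{J-1}\partial'u$, and $\partial'u=0$.

Thus $u$ is killed by $\partial$ in the twisted module $U_\gamma^{(-\lambda)}$. The relation $\partial a_{(j)}u=-ja_{(j-1)}u$ gives $a_{(j)}u=0$ for all $j\notin\Z$, by descending induction. Since $U$ is simple, the twist is trivial and $U_\gamma^{(-\lambda)}\simeq U$.

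(3) Let $0<\varpi\le\frac12$. If $\deg P=2$, then (\ref{deg}) gives $\varpi=\frac12$ and $\varpi'=0$, as required. Otherwise normalize $P=1+tz$ and put $a=\varpi'-2\varpi$, so that $a+\deg P=2\varpi$.

The commutant of a Cartan subalgebra has no vector of weight one. So the expansions of $G$ at $0$ and $\infty$ have no first subleading term. At $0$ this gives $t=a$. If $t=0$, then $\varpi=0$. If $t\ne0$, the expansion at $\infty$ gives $1/t=a$, so $2\varpi=a+1\in\{0,2\}$. Both are impossible.
\end{proof}

\begin{proposition}\label{pos}
The algebra $(U,\tilde\omega)$ is strongly rational. For $\gamma\ne0$, the weights $\Delta$ of $U_\gamma$ are positive and satisfy $e^{2\pi i\Delta}=\q(\gamma)$. Moreover $\ceff(V)-c=12h^2$.
\end{proposition}
\begin{proof}
Let $w_{\min}$ be the least eigenvalue of $L_0$ on $\mathcal U$. It is also the least conformal weight of a simple $V$-module, since each of these occurs in some $U_\gamma$.

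By \cite[Theorem 1.4]{DLM}, the character of $U^{(h)}$ at $i/t$ is a fixed linear combination of traces of lifts of $\sigma$ on the $U_\gamma$ at $it$. The former is at least $\exp(\frac{2\pi}t(\frac c{24}+\frac{h^2}2))$. The latter are bounded by constant multiples of the untwisted characters. By modular invariance these are $O(\exp(\frac{2\pi}t(\frac c{24}-w_{\min})))$ as $t\to0$. Therefore $w_{\min}\le-h^2/2$.

In situation (a), the eigenvalue of $L_0$ on a vector of charge $\lambda$ is
\begin{equation}\label{L0}
\varpi+(\lambda-h)^2/2-h^2/2 .
\end{equation}
By Lemma \ref{pure}, there is then a pure vector of charge $h$, and $h_{(0)}$ is integral on $U$. If $h_{(0)}=0$ on $U$, integrality is trivial. So $D$ is integral on $U$, and $(U,\tilde\omega)$ is strongly rational by Proposition \ref{second}.

Now Lemma \ref{pure} applies in situation (b). It gives positivity of the weights, and (\ref{L0}) gives $w_{\min}=-h^2/2$. For a strongly rational algebra with positive weights, simple currents have categorical dimension one, so their twists equal their self-braidings; see \cite[Sections 3--4]{EMS}. The braiding is the same for $\omega$ and $\tilde\omega$, because it involves only $\partial$ and the intertwining operators.
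\end{proof}

We stay in situation (b) from now on, and record three consequences.
\begin{itemize}
\item[(C1)] If $e^b\in U_\beta$ is pure, then $(b,\lambda)\equiv(\beta,\gamma)\bmod\Z$ for every charge $\lambda$ of $U_\gamma$. To see this, compare weights in $U_\gamma^{(b)}\simeq U_{\gamma+\beta}$.
\item[(C2)] The kernel of $\partial$ on $\mathcal U$ is $\C\one$. If $s\in\mathcal U$ has weight $\Delta\ne0,1$ and $s_{(0)}U=0$, then $s$ is a derivative. Indeed, skew-symmetry gives $s_{(0)}\tilde\omega\in\partial((\Delta-1)s+\partial\mathcal U)$.
\item[(C3)] We may regard $\ep$ as a vector of $U_\rho$ of charge $2h$, and normalize $\pi(\ep)=\one$.
\end{itemize}
For (C3), let $U'$ be the contragredient with respect to $\omega$. It is a simple $U$-module, and restriction maps it onto $V'\simeq V$, sending $\ep$ to $\one$. By Lemma \ref{qg}(4), $U'=U_\rho$ and restriction is a multiple of $\pi$. For $x\in\h$, the operator $x_{(0)}$ on $U'$ is the transpose of $-\sum_{j\ge0}(L_1^jx)_{(-j)}/j!$. By (\ref{eps}) and Proposition \ref{second}(4), it multiplies $\ep$ by $2(h,x)$.

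\section{Screening operators and correlation functions}
\subsection{Construction of the screening currents}
\begin{proposition}\label{scr}
There are $s_i\in U_{\beta_i}$ with $L_0s_i=s_i$ and $\varphi_i=(s_i)_{(0)}$. There are also $H_j\in U_{(1)}$ with $[(H_j)_{(0)},\varphi_i]=\delta_{ij}\varphi_i$.
\end{proposition}
\begin{proof}
Let $0\to U/V\to X\to V\to0$ be the $j$-th extension of Lemma \ref{qg}(5). Choose $x\in X$ of generalized $L_0$-weight zero above $\one$. Lift $\partial x\in U/V$ to $H_j\in U_{(1)}$, and put $s_j=\varphi_j(H_j)$.

The residue of the field of $\partial x$, acting on $V$ by skew-symmetry, is zero. Hence $(H_j)_{(0)}V\subset V$ and $(s_j)_{(0)}V=0$. So $(s_j)_{(0)}:U\to U_{\beta_j}$ is a $V$-linear derivation. By Lemma \ref{qg}(2) it equals $\kappa_j\varphi_j$ for some scalar $\kappa_j$.

The pushforward of $X$ by $\varphi_i$ splits exactly when $\one$ has a lift killed by $\partial$. This means that $\varphi_i(H_j)$ is a derivative, and it happens exactly for $i\ne j$. The weights of $U_{\beta_j}$ are not integers, so (C2) gives $\kappa_j\ne0$. By skew-symmetry,
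\[
[(H_j)_{(0)},(s_i)_{(0)}]=-((s_i)_{(0)}H_j)_{(0)}=-\kappa_i\delta_{ij}(s_i)_{(0)} .
\]
It remains to rescale $s_i$ and $H_j$.
\end{proof}

\subsection{Charge conservation}
Fix $x$ in the real form of $\h$, and let $f$ be as in (\ref{mor}). Evaluate its correlation function on vectors $u_j$ of charges $\lambda_j$, and on a functional $u'$ supported on charge $\lambda$. Define $\nu_x(f)$ to be the infimum of $(x,\lambda-\sum\lambda_j)$ over the choices for which the function is not identically zero.

This number is unchanged by associativity and braiding. Lower bounds for it add under composition. It is also unchanged by precomposition with $\mu$, because $\mu$ conserves charge and its coefficients span its target.

\begin{proposition}\label{est}
Let $\nu_1,\dots,\nu_r\le0$ satisfy $\nu_x(\varphi_i)\ge\nu_i$. Then every morphism $f$ of depth $d$ satisfies
\[
\nu_x(f)\ge\sum_id_i\nu_i .
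\]
\end{proposition}
\begin{proof}
We use induction on $\sum d_i$, for all numbers of legs at once. Depth zero is clear. Put $\nu=\sum d_i\nu_i$. Lemma \ref{factor} and the induction hypothesis give $\nu_x(\delta f)\ge\nu$. The same holds after any leg of $f$ has been braided to the first position.

Choose $u_j,u'$ with $a=(x,\lambda-\sum\lambda_j)<\nu$, so that $a\ne0$. Fix the points $z_j$ and a branch of the correlation function. For large $|w|$ consider
\[
\Phi(w)=\langle u',Y(x,w)f(u_1,z_1;\dots;u_l,z_l)\rangle .
\]
This is a correlation function of $\mu\circ(1\boxtimes f)$, so it continues to a multivalued function on $\C\setminus\{z_1,\dots,z_l\}$.

Join infinity to the $z_j$ by disjoint paths. The vector $x$ has charge zero, so the correlation functions of $\delta f$ and its braided versions vanish on our vectors. Therefore the continuation of $\Phi$ along the $j$-th path is
\[
\langle u',f(\dots;Y(x,w-z_j)u_j,z_j;\dots)\rangle ,
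\]
which is meromorphic at $z_j$. The corresponding loops generate the fundamental group, so $\Phi$ is single-valued. The residue theorem gives $a\,\langle u',f(u_1,z_1;\dots;u_l,z_l)\rangle=0$.
\end{proof}

\subsection{The free field realization of $V$}
Let $\bar s_i$ be the component of $s_i$ of weight $\Delta_i$, the least possible weight in $U_{\beta_i}$. Put $\bar\varphi_i=(\bar s_i)_{(0)}$. Since $L_0s_i=s_i$, a component of $s_i$ of weight $\Delta$ has $h$-charge $\Delta-1$.

\begin{theorem}\label{general}
The algebra $V$ is the joint kernel of the screening operators $(s_i)_{(0)}$ on the strongly rational algebra $(U,\tilde\omega)$. Each $\bar s_i$ is non-zero, and
\begin{equation}\label{upper}
\ceff(V)-c=12h^2\le6\sum_in_i(1-\Delta_i).
\end{equation}
If equality holds, then $V$ is isomorphic to $\bar V=\bigcap_i\ker\bar\varphi_i\subset U$ with conformal vector $\tilde\omega+\partial h$.
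\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{scr} with Lemma \ref{qg}(2).

Suppose $\bar s_i=0$. Then $\nu_h(\varphi_i)\ge0$, so $\nu_h(\pi_i)\ge0$. The image of $\pi_i$ contains the socle $V$, so $\one=\pi_i(\xi)$ for some $\xi$ with $L_0\xi=0$. We have $(1-p_i)\beta_i\ne0$, because $\q$ takes the value $\q(\beta_i)\ne1$ on it. Hence all components of $\xi$ have positive weight, and so positive $h$-charge. This is a contradiction.

Put $\nu_i=\Delta_i-1$. By (C3) and Proposition \ref{est},
\[
-2h^2\ge\nu_h(\pi)\ge\sum_in_i\nu_i ,
\]
which is (\ref{upper}).

Assume equality. The \emph{leading term} of a vector will mean its component of least $h$-charge. Let ${\rm gr}\,V$ be the span of the leading terms of vectors in $V$. Clearly ${\rm gr}\,V\subset\bar V$.

Let $\bar\pi$ be the component of $\pi$ that changes the $h$-charge by the least possible amount, $-2h^2$. Then $\bar\pi(\ep)=\one$. Apply Lemma \ref{factor} to $\pi$, bound each $g_i$ by Proposition \ref{est}, and take components of least charge. Every resulting term contains some $\bar\varphi_i$ on its first leg. So $\bar\pi$ commutes with $Y(a,z)$ for $a\in\bar V$. For homogeneous $a\in\bar V$, the vector $a=\bar\pi(a_{(-1)}\ep)$ is then the leading term of $\pi(a_{(-1)}\ep)\in V$. Thus ${\rm gr}\,V=\bar V$.

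Put $H=\sum_j\nu_jH_j$, so that $[H_{(0)},\varphi_i]=\nu_i\varphi_i$. Vectors of $U_{(1)}$ have non-negative $h$-charges, by Proposition \ref{second}(1). Let $\bar H\in U^{[1]}$ be the component of $H$ of charge zero, and put $\kappa=h-\bar H$. Then $\kappa_{(0)}$ commutes with every $\bar\varphi_i$. Since $\bar s_i$ has least weight, (C2) gives $\kappa_{(0)}\bar s_i=0$, and skew-symmetry gives $\bar\varphi_i(\kappa)=0$. So $\kappa\in{\rm gr}\,V$. After adding a vector of $V_1$ to $H$, we may assume $\bar H=h$.

The derivation $H_{(0)}$ preserves $V$. On each $U_{(j)}$ it differs from $h_{(0)}$ by an operator that strictly raises the charge. So it is semisimple, and sending its eigenvectors to their leading terms defines a vertex algebra automorphism $g$ of $U$ with $g(V)=\bar V$.

It remains to show $g(\omega)=\omega^0$. A component $x$ of $g(\omega)-\omega^0$ lies in $\bar V$, has weight at least three, and satisfies $x_{(0)}=x_{(1)}=0$ on $U$. Applying (C2) twice gives $x=\partial^2u$ with $L_0u=0$. As $\partial$ is injective on each $U_{\beta_i}$, we have $u\in\bar V$. Since $V_0=\C\one$, it follows that $x=0$.
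\end{proof}

\section{The reconstruction theorems}
\subsection{Triplet and Feigin--Tipunin algebras}
Use the data of Subsection \ref{free}, and put $\cC_p(\mathfrak g)=\cC(\Lambda^*/\Lambda,\q,\beta_1,\dots,\beta_r)$.

\begin{theorem}\label{FT}
Let $p\ge3$, or let $\mathfrak g=\mathfrak{sl}_2$ and $p\ge2$. Let $V$ be a strongly finite vertex operator algebra such that $V$-mod is braided equivalent to $\cC_p(\mathfrak g)$.
\begin{enumerate}
\item There is a strongly rational algebra $U\supset V_\Lambda$, with the same braided module category as $V_\Lambda$, such that
\[
U=\bigoplus_{\lambda\in N^*/\Lambda}V_{\Lambda+\lambda}\otimes K_\lambda,\qquad
V\simeq\bigoplus_{\lambda\in N^*/\Lambda}\W_\lambda\otimes K_\lambda\subset U .
\]
Here $K_0$ is the commutant of $V_\Lambda$, the $K_\lambda$ are $K_0$-modules, possibly zero, and the conformal vector of $V$ is that of $U$ shifted by $\partial Q$. In particular $V$ is a conformal extension of $\W_p(\mathfrak g)\otimes K_0$.
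\item We have $\ceff(V)-c=12Q^2$ and $c\ge r-12Q^2$. If $c=r-12Q^2$, then $V\simeq\W_p(\mathfrak g)$.
\item In types $E_8$, $F_4$ and $G_2$, we have $V\simeq\W_p(\mathfrak g)\otimes K_0$ with $K_0$ holomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
The Nichols algebra is of Cartan type $\mathfrak g$, and its root vectors have heights $p_\alpha$ \cite{AA}. Thus $\sum n_i\beta_i=-2Q$ in the vector space spanned by the roots. Also $\Delta_i=1/p_i$. By (\ref{bQ}), inequality (\ref{upper}) reads $h^2\le Q^2$.

Let $b_i$ be any $\h$-charge occurring in $\bar s_i$. Then $(b_i,h)=1/p_i-1$, so $b_i\ne0$. The corresponding component has $\varpi=1/p_i-b_i^2/2<\frac12$. By Lemma \ref{pure} it is pure, and $b_i^2=\beta_i^2$.

For $i\ne j$, the difference $(b_i,b_j)-(\beta_i,\beta_j)$ is an integer by (C1). Its absolute value is at most $2/p+1/p\le1$. Equality would require $p_i=p_j=3$ and $b_i=\pm b_j$. Pairing with $h$ excludes the minus sign. The plus sign would give $U_{\beta_i}\simeq U_{\beta_j}$. Hence $(b_i,b_j)=(\beta_i,\beta_j)$ for all $i,j$.

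Put $b=\sum n_ib_i$. Then $b^2=4Q^2$ and $(b,h)=-2Q^2$. The Cauchy--Schwarz inequality gives $h^2\ge Q^2$. So equality holds in (\ref{upper}), and $b=-2h$. This is true for every choice of the $b_i$, and all $n_i$ are positive. Therefore each $\bar s_i$ has a single charge and is a multiple of $e^{b_i}$.

Identify $b_i$ with $\beta_i$, so that $h=Q$. For $\lambda\in\Lambda\subset N$ we have $U^{(\lambda)}\simeq U$. The vectors $e^\lambda$ and the Heisenberg fields $\beta_i$ therefore generate a copy of $V_\Lambda$ in $U$. By Lemma \ref{pure}(2), the charges of $U$ under these fields lie in $N^*$. This gives the decomposition of $U$. The operators $e^{\beta_i}_{(0)}$ act only on the first tensor factors, so Theorem \ref{general} proves (1).

The algebra $(U,\tilde\omega)$ has central charge and effective central charge both equal to $c+12Q^2$, and $U^{[1]}$ has rank at least $r$. By \cite{DM1}, $c+12Q^2\ge r$, and in case of equality $U$ is a lattice algebra of rank $r$. Its lattice then contains $\Lambda$ and has the same discriminant, so $U=V_\Lambda$. This proves (2).

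In (3) we have $N^*=\Lambda$, so $U=V_\Lambda\otimes K_0$. Counting simple modules shows that $K_0$ is holomorphic.
\end{proof}

By \cite{CLR,GN}, the triplet algebra satisfies the hypothesis. Thus $\W_p$ is the unique strongly finite vertex operator algebra with its central charge and its braided module category.

\subsection{The triplet superalgebra}
Let $\ell=2m+1$. The screening current $e^y\psi$ of $\SW(m)$ has self-braiding $-e^{\pi i/\ell}=e^{2\pi i(m+1)/\ell}$. We therefore take any $(\Gamma,\q)$ with an element $\beta$ such that
\begin{equation}\label{swdata}
\ell\beta=0,\qquad\q(\beta)=e^{2\pi i(m+1)/\ell}.
\end{equation}
Then $\cC(\Gamma,\q,\beta)$ is the product of a pointed category and the module category of a small quantum $\mathfrak{sl}_2$ at a root of unity of order $\ell$. The pointed factor leaves room for fermion parity and Ramond sectors. For example, the free field realization of the even part of $\SW(m)\otimes F$ gives such data with $|\Gamma|=4\ell$.

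\begin{theorem}\label{SW}
Let $m\ne3$. Let $V$ be a strongly finite vertex operator algebra such that $V$-mod is braided equivalent to $\cC(\Gamma,\q,\beta)$, where $\beta$ satisfies (\ref{swdata}). Then
\[
\ceff(V)-c=\frac{12m^2}{2m+1}.
\]
Moreover, there are an automorphism $\theta$ of $V$ with $\theta^2=1$ and a vertex operator superalgebra $K$ such that
\[
V^\theta\simeq(\SW(m)\otimes K)^{\bar0}.
\]
\end{theorem}
\begin{proof}
We drop the index $i$. Here $n=2m$ and $\rho=\beta$. The vector $\ep\in U_\beta$ has weight $2h^2$, which is at least $(m+1)/\ell$. Together with (\ref{upper}) this gives
\begin{equation}\label{range}
\frac{m+1}{2\ell}\le h^2\le\frac{m^2}\ell .
\end{equation}
Put $y=-h/m$. If $(b,h)=-m/\ell$, then (\ref{range}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
b^2\ge1/\ell,\quad\text{with equality only if }h^2=m^2/\ell\text{ and }b=y .
\end{equation}

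\emph{Step 1. For no choice of $\h$ is $\bar s$ a single pure vector.}

Suppose $\bar s$ is a multiple of $e^b$. Then $b^2=1+1/\ell$ and $(b,h)=-m/\ell$. Any other charge $b'$ of $s$ belongs to a component of weight $(m+1)/\ell+k$, with $k\ge1$ an integer. By Lemma \ref{pure} and (C1),
\[
(b',h)=k-m/\ell,\qquad b'^2\le2k+1+1/\ell,\qquad (b,b')=t+1/\ell\quad(t\in\Z).
\]
If $t\le-2k$, the Cauchy--Schwarz inequality gives $\ell(4k^2-2k-1)\le6k+2$. This forces $k=1$ and $m\le3$. The same inequality excludes $k=1$, $t\le-3$. Hence $t+3k\ge1$ always, and $t+2k\ge1$ when $m\ge4$. Both bounds also hold for $b$ itself, where $(k,t)=(0,1)$.

Take $j=3$ if $m\le2$, and $j=2$ if $m\ge4$. For every charge $b'$ of $s$ we get
\[
(b+jh,b')\ge1+\frac{1-jm}\ell\ge0 .
\]
Proposition \ref{est} gives $\nu_{b+jh}(\pi)\ge0$. By (C3), $(b+jh,h)\le0$, that is, $jh^2\le m/\ell$. This contradicts (\ref{range}).

\emph{Step 2. We have $h^2=m^2/\ell$, and $U_{2\beta}$ contains $e^{2y}$.}

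Suppose some charge component of $\bar s$ is not pure. It has $\varpi\ge\frac12$, so its charge satisfies $b^2\le1/\ell$. The claim follows from (\ref{CS}) and Lemma \ref{pure}(3).

Suppose instead that all components are pure. By (C1), two distinct charges $b,b'$ of $\bar s$ have inner product $1/\ell$ or $1/\ell-1$. If the second value occurs, then $(b+b')/2$ has square $1/\ell$. So (\ref{CS}) applies, and $U_{2\beta}\simeq U^{(b+b')}=U^{(2y)}$.

If only the first value occurs, then $\alpha=b-b'$ has square two, is orthogonal to $h$, and $e^\alpha\in U^{[1]}$. The operator $e^\alpha_{(0)}$ sends $e^{b'}$ to a non-zero multiple of $e^b$ and kills the other components. Conjugating $\h$ by a suitable $\exp(te^\alpha_{(0)})$ therefore reduces the number of components by one. Repeating this contradicts Step 1.

\emph{Step 3. Identification of the superalgebra.}

Equality holds in (\ref{upper}), so $V\simeq\ker\bar s_{(0)}$ with conformal vector $\tilde\omega-m\partial y$. Since $e^{2y}$ is pure, $\theta=e^{2\pi iy_{(0)}}$ satisfies $\theta^2=1$ on $U$. It preserves the kernel, because $\bar s$ is an eigenvector of $y_{(0)}$.

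The charges of $U^\theta$ along $y$ lie in the odd lattice $\Z\ell y$. Its space of highest weight vectors for the Heisenberg field $y$ is therefore a vertex superalgebra \cite{DL}. The pure vector $e^{2\ell y}\in U$ is an invertible constant element of this superalgebra. Setting it equal to one gives a vertex operator superalgebra $\mathcal K$ of CFT type with
\[
U^\theta\simeq(V_{\Z\ell y}\otimes\mathcal K)^{\bar0}.
\]
Flow by $2my$ identifies $U_\beta$ with $U$. Under this identification $\bar s$ acts on $U^\theta$ as $e^y\psi$, where $\psi\in\mathcal K$ is odd of weight $\frac12$. The invariant form of $U$ makes the symmetric form $\psi_{(0)}\psi'$ on $\mathcal K_{1/2}$ non-degenerate.

Suppose $\psi$ is isotropic. Together with an isotropic dual vector it generates a pair of charged free fermions. Their fermion number current $x$ is semisimple, commutes with $h$, and has $x^2=1$. Choose $\h$ containing $h$ and $x$. The charge of $\bar s$ along these two directions is $y+x$, whose square is twice the weight of $\bar s$. By Lemma \ref{pure}, $\bar s$ is a single pure vector, contradicting Step 1.

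So $\psi$ generates a copy of $F$, and $\mathcal K\simeq F\otimes K$ by \cite{GS}. Taking the kernel of $(e^y\psi)_{(0)}$ on $(V_{\Z\ell y}\otimes F\otimes K)^{\bar0}$ completes the proof.
\end{proof}

\begin{remark}\label{seven}
For $m=3$ only Step 1 can fail. If it does, Proposition \ref{est} for $b+3h$, together with (\ref{range}), gives $h^2=2/7$. So either the conclusion of Theorem \ref{SW} holds, or $\ceff(V)-c=24/7$.

The numerical conditions in the second case have a solution. Take the lattice with basis $w,w'$, where $w^2=4$, $w'^2=2$ and $(w,w')=-1$. Define $h$ by $(h,w)=1$ and $(h,w')=0$, and put $s=e^{2h-w}+e^{2h-w'}$. The kernel of $s_{(0)}$ has central charge $-10/7$. We have not determined whether it is strongly finite with the same small quantum group category.
\end{remark}

\end{document}
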